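# Determination of GPDs at zero skewness without a profile parametrization, and the WACS tension in the light of JLab data

Claude

*Autonomous unpublished manuscript*

## Abstract

Generalized parton distributions (GPDs) at zero skewness are usually extracted from elastic data by fitting a profile function with a few parameters. In this study we solve the underlying inverse problem without such a parametrization. The Dirac form factor (FF) and the parton distribution fix exactly one decreasing profile, which we give explicitly. Among all superpositions of exponentials in $t$ with the same input, this solution has the largest momentum moment and the smallest Compton FF. For finitely many data points we obtain the optimal bounds on moments, and we evaluate a closed two-point form of them with the JLab GMp12 data. We then address the tension between wide-angle Compton scattering (WACS) and the proton magnetic FF $G_M^p$. The next-to-leading-order handbag cross section obeys a GPD-independent inequality, which the WACS data alone violate by $5.3\sigma$. Hence strange quarks, unpolarized gluons, another factorization scale or a more flexible profile cannot remove the discrepancy. Finally, we classify all pairs $(H,E)$ allowed by positivity and the elastic FFs. The large-$N_c$ relations for the $N\to\Delta$ transition do not distinguish among them.

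## I. INTRODUCTION

Parton distribution functions (PDFs) describe how quarks share the longitudinal momentum of the nucleon, while elastic FFs describe their transverse positions. GPDs at zero skewness contain the correlation between the two [1]. The standard way of extracting them [2] is to write

$$H_v^q(x,t)=q_v(x)\,e^{tf(x)},\qquad E_v^q(x,t)=e_v(x)\,e^{tg(x)},\tag{1}$$

with $t=-Q^2$, and to fit profile functions of the form

$$\alpha'(1-x)^3\ln\frac1x+B(1-x)^3+Ax(1-x)^2 .\tag{2}$$

In this framework, Ref. [3] found a tension between the $G_M^p$ data and the JLab WACS cross sections [4]. Goharipour, Hashamipour, Irani and Azizi [5] then used the GMp12 measurements [6] to support the $G_M^p$ data and to narrow the uncertainties of $H_v^q$ and $E_v^q$. They left open whether the tension comes from the theory of WACS or from the GPD framework, for instance from strange quarks, gluons or the factorization scale.

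Later extractions from elastic data still rely on a chosen profile form [7–9]. Nam [9] found several solutions numerically, both monotonic and non-monotonic, and concluded that FFs and PDFs do not determine a local profile. Neural-network and stochastic reconstructions explore related ambiguities numerically [10].

The closest analytic results are those of light-front holography [11], where a Beta-function FF ties the profile to the PDF through one reparametrization function. Our inversion extends that connection to every FF compatible with Eq. (1), and adds uniqueness and an extremal property. The positivity conditions we use are those of Ref. [12].

Testing the handbag mechanism through the $s$ dependence at fixed $t$ was proposed in Ref. [13], and a test of this kind was applied to the wide-angle points in Ref. [14]. The mechanism is not expected to hold for $-u\lesssim2.5$ GeV$^2$ [4,13]. We turn this expectation into an inequality that no GPD fit can evade.

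In Sec. II we derive this inequality and compare it with the data. In Sec. III we solve the inverse problem for $H_v^q$ and apply the solution to GMp12. Section IV treats $E_v^q$ and the $N\to\Delta$ transition, and Sec. V summarizes. No numerical fit is performed. All numbers follow from inserting published values into the formulas given.

## II. WACS DATA VS THE HANDBAG CROSS SECTION

Through $O(\alpha_s)$, the handbag cross section [Eqs. (4), (9), (13), (22) and (23) of Ref. [13]] can be written as

$$\frac{d\sigma}{dt}=\frac{\pi\alpha^2}{(s-m^2)^2}\left[k_V\,V(t)+k_A\,R_A^2(t)+k_G\,U(t)\right],\tag{3}$$

$$V=R_V^2-\frac{t}{4m^2}R_T^2,\qquad U=R_VR_V^g .$$

Here $m$ is the nucleon mass and

$$R_V(t)=\sum_qe_q^2\int_0^1\frac{dx}{x}\left[H_v^q(x,t)+2H^{\bar q}(x,t)\right].\tag{4}$$

The FFs $R_A$, $R_T$ and $R_V^g$ are the corresponding moments of $\tilde H^q$, $E^q$ and the unpolarized gluon GPD. As in Ref. [13], the other gluon FFs are omitted.

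Let $r=\sqrt{-\hat s/\hat u}$, $L=\ln(\hat t/\hat u)$ and $l=\ln(-\hat t/\hat s)$. The kernels are

$$k_{V,A}=\Big(r\pm\frac1r\Big)\Big[r\pm\frac1r+\frac{2\alpha_s}{3\pi}\Big(rc_+\pm\frac{c_-}{r}\Big)\Big],\qquad k_G=\frac{\alpha_s}{\pi}\Big(r+\frac1r\Big)c_g,\tag{5}$$

where

$$\begin{aligned}
c_+&=\frac{\pi^2}{3}-7+\frac{2\hat t-\hat s}{\hat s}L+l^2+\frac{\hat t^2}{\hat s^2}(L^2+\pi^2),\\
c_-&=\frac{4\pi^2}{3}-7+\frac{2\hat t-\hat u}{\hat u}\,l+L^2+\frac{\hat t^2}{\hat u^2}\,l^2,\\
c_g&=2+\frac{\hat t^2+\hat u^2}{2\hat s^2}(L^2+\pi^2)+\frac{\hat t-\hat u}{\hat s}L+\frac{\hat s^2+\hat t^2}{2\hat u^2}\,l^2+\frac{\hat t-\hat s}{\hat u}\,l .
\end{aligned}\tag{6}$$

We consider all three standard scenarios for the partonic variables [15]:

1. $(\hat s,\hat t,\hat u)=(s,t,u)$.
2. $\hat s=s-m^2$, $\hat t=t$, $\hat u=u-m^2$.
3. $\hat s=s-m^2$, $\hat t=ts/(s-m^2)$, $\hat u=-\hat s-\hat t$, which equates the two center-of-mass angles.

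Two of the 25 points of Ref. [4], all of which were fitted in Ref. [3], have almost the same $t$:

| Point | $s$ (GeV$^2$) | $-t$ (GeV$^2$) | $-u$ (GeV$^2$) | $\sigma\equiv d\sigma/dt$ (pb/GeV$^2$) |
|---|---|---|---|---|
| I | 8.90 | 5.92 | 1.22 | $64.1\pm4.2$ |
| II | 10.92 | 5.93 | 3.23 | $4.6\pm0.6$ |

We use the quoted mean kinematics. Adding the point-to-point systematic errors of 3% and 2% gives the variances $\delta_{\rm I}^2=22.98$ and $\delta_{\rm II}^2=0.3875$ in these units. The correlated errors are treated as a common normalization.

**Result 1.** *Let $V$, $R_A^2$ and $U$ be arbitrary nonnegative functions, each of which is at most 2% larger at $-t=5.92$ GeV$^2$ than at $5.93$ GeV$^2$. For $\alpha_s=0.3$ and in each scenario, the predictions $T_{\rm I}$ and $T_{\rm II}$ of Eq. (3) obey*

$$T_{\rm I}\le6.61\,T_{\rm II}.\tag{7}$$

*The measured ratio is $13.9$, and the two points contribute $\chi^2\ge28$ to any fit.*

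The 2% allowance is generous, since it admits a falloff as steep as $|t|^{-11}$. The condition $U\ge0$ holds if gluons are omitted or if the unpolarized GPDs are nonnegative.

*Proof.* Equations (5) and (6) give Table I.

**TABLE I.** Hard kernels at $\alpha_s=0.3$.

| Scenario, point | $r$ | $c_+$ | $c_-$ | $c_g$ | $k_V$ | $k_A$ | $k_G$ |
|---|---|---|---|---|---|---|---|
| 1, I | 2.702 | −1.755 | 9.023 | 5.449 | 9.162 | 4.237 | 1.599 |
| 1, II | 1.839 | −1.586 | 6.154 | 3.381 | 5.743 | 1.161 | 0.769 |
| 2, I | 1.954 | −0.221 | 6.558 | 3.886 | 6.540 | 1.733 | 0.915 |
| 2, II | 1.563 | −0.743 | 5.878 | 3.587 | 5.217 | 0.563 | 0.754 |
| 3, I | 2.352 | 0.499 | 7.652 | 4.322 | 8.495 | 3.457 | 1.146 |
| 3, II | 1.672 | −0.638 | 5.987 | 3.643 | 5.518 | 0.837 | 0.790 |

The prefactor in Eq. (3) is $1.567$ times larger at I than at II. Define $\rho_i=1.567\,k_i^{\rm I}/k_i^{\rm II}$. Every term in Eq. (3) is nonnegative, so $T_{\rm I}\le\rho\,T_{\rm II}$ with $\rho=1.02\max_i\rho_i$. A common normalization does not affect this relation. By the Cauchy–Schwarz inequality,

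$$\sigma_{\rm I}-\rho\sigma_{\rm II}\le(\sigma_{\rm I}-T_{\rm I})-\rho(\sigma_{\rm II}-T_{\rm II})\le\sqrt{\chi^2}\sqrt{\delta_{\rm I}^2+\rho^2\delta_{\rm II}^2}.\tag{8}$$

Table II lists the resulting bounds. ∎

**TABLE II.** Kernel ratios and the lower bound on $\chi^2$.

| Scenario | $\rho_V$ | $\rho_A$ | $\rho_G$ | $\chi^2\ge$ |
|---|---|---|---|---|
| 1 | 2.50 | 5.72 | 3.26 | 38 |
| 2 | 1.96 | 4.83 | 1.90 | 53 |
| 3 | 2.41 | 6.48 | 2.27 | 28 |

A single linear constraint is thus violated by at least $5.3\sigma$. The conclusion is stable under the following changes:

- At leading order $\rho_A\le5.08$ and $\chi^2\ge48$. For $\alpha_s=0.35$, scenario 3 gives $\chi^2\ge24$.
- If the correlated 5% and 3% errors are also added in quadrature, then $\chi^2\ge19$.
- A negative gluon term with $U\ge-V$ changes nothing. One uses $V$, $R_A^2$ and $U+V$ as the nonnegative functions, and the ratio for $k_V-k_G$ is below 2.5.
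- Any modified kernel would need $\rho>9$ to bring the violation below $3\sigma$.

The neighboring pair at $-t=5.48$ and $5.44$ GeV$^2$ shows the same trend. Its measured ratio is $8.2\pm1.4$, against a largest leading-order kernel ratio of $4.4$.

Strange quarks, sea quarks, unpolarized gluons, the factorization scale and the profile form enter Eq. (3) only through $V$, $R_A^2$ and $U$. This decides the alternative left open in Ref. [5]. If the measurements are correct, the reaction formula fails on this data set, and no improvement of the GPDs can repair it.

## III. WHAT THE GMp12 DATA DETERMINE ABOUT GPDs

### A. Theoretical framework

We fix a flavor and a scale, and write $q=q_v>0$, $H=H_v^q$ and $F(t)=F_1^q(t)=\int_0^1H\,dx$. Then $n=F(0)$ equals 2 for $u$ and 1 for $d$. The natural variable is the number of valence quarks faster than $x$,

$$y(x)=\int_x^1q(x')\,dx' .\tag{9}$$

It maps $q\,dx$ to the uniform measure on $(0,n)$.

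We use three classes of GPDs, $\mathcal G_\downarrow\subset\mathcal G\subset\mathcal M$. The class $\mathcal G$ is Eq. (1) with an arbitrary measurable $f\ge0$. In $\mathcal G_\downarrow$ the profile is nonincreasing, so that faster quarks are more central. The class $\mathcal M$ consists of all superpositions

$$H(x,t)=q(x)\int_0^\infty e^{t\zeta}\,p_x(d\zeta),\tag{10}$$

where $p_x$ is any probability measure depending on $x$. It contains Regge forms, multipoles with $x$-dependent masses and powers, and their positive sums. Membership in $\mathcal M$ is an assumption, but a much weaker one than Eqs. (1) and (2).

We need the following form of the Hardy–Littlewood rearrangement inequality [16].

**Lemma.** *Let $P$ be a positive measure in $(x,\zeta)$ with marginals $q\,dx$ and $dN(\zeta)$. Let $\phi(\zeta)$ be integrable, and let $\phi^\downarrow$ be the nonincreasing function on $(0,n)$ with the same distribution as $\phi$ under $dN$. For any set $I$ with $\int_Iq\,dx=y_0$,*

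$$\int_{x\in I}\phi\,dP\le\int_0^{y_0}\phi^\downarrow(y)\,dy .\tag{11}$$

*The bound is attained. For the sets $I=(x_0,1)$ it is attained simultaneously by pairing $x$ with $\phi=\phi^\downarrow(y(x))$.*

*Proof.* Put $c=\phi^\downarrow(y_0)$ and integrate the pointwise inequality $\mathbf 1_I\phi\le c\,\mathbf 1_I+(\phi-c)_+$. The right side gives

$$cy_0+\int_0^n(\phi^\downarrow-c)_+dy=\int_0^{y_0}\phi^\downarrow dy .$$

Equality holds when $\phi\ge c$ on $I$ and $\phi\le c$ elsewhere. This is achieved by assigning the largest values of $\phi$ to $I$. ∎

### B. Data selection

GMp12 measures $\sigma_R=\tau G_M^2+\epsilon G_E^2$, with $\tau=Q^2/4m^2$. We use the following entries of Table I of Ref. [6]:

| $Q^2$ (GeV$^2$) | 4.543 | 5.947 | 7.992 | 9.053 | 11.19 | 12.07 | 15.76 |
|---|---|---|---|---|---|---|---|
| $10^4\sigma_R$ | 38.13 | 18.05 | 7.289 | 4.859 | 2.565 | 1.933 | 0.8405 |

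In the one-photon approximation, with $\gamma=G_E/G_M$,

$$F_1^p=\frac{\tau+\gamma}{1+\tau}\sqrt{\frac{\sigma_R}{\tau+\epsilon\gamma^2}},\qquad F_1^u=\frac{3F_1^p}{2-F_1^d/F_1^u}.\tag{12}$$

The first expression increases with $\gamma$ for $\gamma<1/\epsilon$.

For $Q^2\le8$ GeV$^2$ we take $0\le\gamma\le1$, in line with the polarization data [17], and $F_1^d\ge0$, as implied by Eq. (10). For $Q^2\ge9$ GeV$^2$ we assume $\gamma\le0.18$ and $F_1^d/F_1^u\le1/4$. These two limits are extrapolations. Both ratios are already below them, and falling, at the highest $Q^2$ of Refs. [17,18]. It follows that

$$F_1^u\ge\frac32\,\frac{\sqrt{\tau\sigma_R}}{1+\tau}\quad(Q^2\le8\ {\rm GeV}^2),\qquad
F_1^u\le\frac{12}{7}\,\frac{\tau+0.18}{1+\tau}\sqrt{\frac{\sigma_R}{\tau}}\quad(Q^2\ge9\ {\rm GeV}^2).\tag{13}$$

To convert statements about $y$ into statements about $x$, we use only the envelope

$$u_v(x)\le C(1-x)^3\qquad(x\ge0.4).\tag{14}$$

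We take $C=6.2$, which covers the benchmark $xu_v=5.1072\,x^{0.8}(1-x)^3$ [19]. The constant should be adapted to the PDF set of interest. It enters only through $C^{1/4}$.

### C. Results

We first suppose that $F$ is known exactly.

**Result 2.**

*(a) A function $F$ with $F(0)=n$, continuous at $t=0$, is the FF of a member of $\mathcal M$ if and only if $(-d/dQ^2)^jF\ge0$ for all $j\ge0$ and $Q^2>0$. In that case*

$$F(t)=\int_0^\infty e^{t\zeta}dN(\zeta),\tag{15}$$

*where $N(\zeta)$ is the inverse Laplace transform of $F/Q^2$. It is fixed by $F$ on any interval of $t$.*

*(b) For every PDF, the profiles in $\mathcal G$ that reproduce $F$ are exactly those with $\int_{f(x)\le\zeta}q\,dx=N(\zeta)$ for all $\zeta$. Up to sets of measure zero, exactly one of them is nonincreasing:*

$$f_*(x)=N^{-1}\Big(\int_x^1q(x')\,dx'\Big),\qquad N^{-1}(y)=\inf\{\zeta:N(\zeta)\ge y\}.\tag{16}$$

*(c) Let $H_*=q\,e^{tf_*}$. Every $H\in\mathcal M$ with the same $q$ and $F$ satisfies, for all $x_0$ and $t\le0$,*

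$$\int_{x_0}^1H\,dx\le\int_{x_0}^1H_*\,dx,\qquad\int_0^1xH\,dx\le\int_0^1xH_*\,dx,\qquad\int_0^1\frac{H}{x}\,dx\ge\int_0^1\frac{H_*}{x}\,dx .\tag{17}$$

*Proof.* Integrating Eq. (10) over $x$ gives Eq. (15), with $dN$ the $\zeta$ marginal of $P=q(x)\,dx\,p_x(d\zeta)$. By Bernstein's theorem [20], the Laplace transforms of positive measures are exactly the functions with the stated alternating derivatives. Such a transform is analytic for ${\rm Re}\,Q^2>0$ and determines its measure. So $F$ on an interval fixes $N$.

In $\mathcal G$, the marginal $dN$ is the distribution of $f$ under $q\,dx$. This gives the first statement of (b). A nonincreasing $f(x)$ is a nondecreasing function of the uniformly distributed variable $y$. Such a function has distribution $N$ if and only if it equals $N^{-1}(y)$ almost everywhere. This proves (b) and the sufficiency in (a).

For $\phi=e^{t\zeta}$ we have $\phi^\downarrow(y)=e^{tN^{-1}(y)}$, so the Lemma gives the first inequality in Eq. (17). The other two follow from the identities

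$$\int_0^1xH\,dx=\int_0^1dx_0\int_{x_0}^1H\,dx,\qquad\int_0^1\frac Hx\,dx=F+\int_0^1\frac{dx_0}{x_0^2}\Big(F-\int_{x_0}^1H\,dx\Big).\qquad∎$$

For example, $F=n\,[(1+Q^2/M^2)(1+Q^2/2M^2)]^{-1}$ has $N=n(1-e^{-M^2\zeta})^2$. For any PDF it gives

$$H_*=q(x)\Big[1-\sqrt{y(x)/n}\Big]^{Q^2/M^2}.$$

Result 2 has three consequences for existing analyses.

First, it identifies the exact degeneracy of the problem studied in Ref. [9]. All exact solutions are rearrangements of one function, and monotonicity alone selects one of them. What remains is the sensitivity of a Laplace inversion to errors in $F$.

Second, elastic data cannot prefer one PDF set or scale to another. Given a fit with PDF $q$ and a second PDF $\tilde q$, define $x'(x)$ by $y(x')=\tilde y(x)$ and set

$$\tilde f(x)=f(x'),\qquad\tilde g(x)=g(x'),\qquad\tilde e_v(x)\,dx=e_v(x')\,dx' .\tag{18}$$

A change of variables shows that all FFs, all radii, the $\chi^2$ and the condition $g<f$ are unchanged. Thus one fit yields the fit for every PDF set. The variation of radii with the PDF input reported in Ref. [7] reflects the restricted functional forms.

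Third, the published GPDs of Ref. [5] are extremal. The last two terms of Eq. (2) have derivative $(1-x)[A-3B+3x(B-A)]$. The bracket is linear in $x$, with end values $A-3B$ and $-2A$. So the profile decreases if $\alpha'>0$ and $0\le A\le3B$. The fitted values $(A,B)=(0.941,0.864)$ for $u$ and $(1.559,1.556)$ for $d$ satisfy this. These GPDs therefore equal $H_*$ for their own FFs, and at fixed FFs their model error within $\mathcal M$ has the definite sign given by Eq. (17).

We now turn to finitely many data points. Here we allow $\zeta=\infty$, with $e^{t\zeta}=0$, as a limiting value.

**Result 3.** *Let $w(x)$ be bounded and $t<0$, and let attainable values $F(t_1),\dots,F(t_k)$ be given at $t_i<0$. The possible values of $\int wH(x,t)\,dx$ form a closed interval, which is the same in $\mathcal G$ and in $\mathcal M$. Its lower end is*

$$\sup_{\lambda\in\mathbb R^k}\Big\{\sum_i\lambda_iF(t_i)+\int_0^1dx\,q(x)\min_{0\le\zeta\le\infty}\Big[w(x)e^{t\zeta}-\sum_i\lambda_ie^{t_i\zeta}\Big]\Big\}.\tag{19}$$

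*The upper end follows from $w\to-w$. For nonincreasing $w$, the lower end is attained in $\mathcal G_\downarrow$.*

*Proof.* Consider the compact curves

$$\Gamma(x)=\big\{q(x)\big(e^{t_1\zeta},\dots,e^{t_k\zeta},w(x)e^{t\zeta}\big):0\le\zeta\le\infty\big\}.$$

The vectors $(F(t_1),\dots,F(t_k),\int wH)$ realized in $\mathcal G$ are the integrals of measurable selections of $\Gamma(x)$. Those realized in $\mathcal M$ are integrals of selections of its convex hull. Aumann's theorems [21] state that, for a Borel-measurable, compact-valued and integrably bounded $\Gamma$, these two sets of integrals coincide and are compact and convex.

The lowest value of the last coordinate is therefore a convex, lower semicontinuous function of the first $k$. It equals its double Legendre transform. Its single transform is the unconstrained maximum of $\sum_i\lambda_iF(t_i)-\int wH$, which can be taken separately at each $x$. This gives Eq. (19).

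For nonincreasing $w$, replacing a minimizer by its $H_*$ preserves $F$. By the first inequality of Eq. (17), it cannot increase $\int wH$. ∎

The search over all profiles is thus a concave maximization in $k$ variables, and every trial $\lambda$ gives a valid bound. Experimental errors are included by varying the $F(t_i)$ over their confidence region.

For two points, $t$ and $2t$, there is a closed form. Equation (10) implies $H\ge0$ and $H(x,t)^2\le q(x)H(x,2t)$. For any constant $c$ we have $\int(c-w)H\le\int(c-w)_+H$. The Cauchy–Schwarz inequality then gives

$$\int_0^1wH(x,t)\,dx\ge cF(t)-\Big[F(2t)\int_0^1q\,(c-w)_+^2\,dx\Big]^{1/2}.\tag{20}$$

Equality holds for $e^{tf(x)}\propto(c-w(x))_+$. This relation explains the role of GMp12: its points at 9–16 GeV$^2$ constrain the $x$ dependence at 4.5–8 GeV$^2$, which overlaps the WACS range.

Write $\langle w\rangle_t=\int wH\,dx/F(t)$ and $Y(t)=F(t)^2/F(2t)$. For $w=y$, the integral on the right of Eq. (20) is at most $c^3/3$. Taking $c=4Y/3$ gives a bound that holds for every PDF and scale:

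$$\langle y\rangle_t\ge\tfrac49\,Y(t).\tag{21}$$

For $w=1-x$ and $c\le0.6$, Eq. (14) bounds the same integral by $Cc^6/60$. The best choice is $c=(20Y/3C)^{1/4}$, which gives

$$1-\langle x\rangle_t\ge\frac23\Big(\frac{20\,Y(t)}{3C}\Big)^{1/4},\qquad R_V(t)\ge\frac49\,\frac{F_1^u(t)}{\langle x\rangle_t}.\tag{22}$$

Here $Y$ may be replaced throughout by any lower bound on it. The second inequality uses $\langle1/x\rangle\ge1/\langle x\rangle$ and assumes that the other terms of Eq. (4) are nonnegative.

In $\mathcal G_\downarrow$ there is also a bound from the other side. The function $v(y)=e^{4tf/5}$ is nonincreasing, so $yv\le S(y)\equiv\int_0^yv$. Hence $\int y^{1/4}v^{5/4}dy\le\int S^{1/4}S'dy=\frac45F(4t/5)^{5/4}$. If $y(x)\ge C'(1-x)^4/4$ for all $x$, then

$$1-\langle x\rangle_t\le\frac45\Big(\frac4{C'}\Big)^{1/4}\frac{F(4t/5)^{5/4}}{F(t)}.\tag{23}$$

To gauge these bounds, take $q=C(1-x)^3$ and $f=A(1-x)^2$ at large $Q^2$. In units of $(AQ^2)^{-1/2}$, the exact value of $1-\langle x\rangle_t$ is $\Gamma(5/2)=1.329$. Equations (22) and (23) give $1.274$ and $1.662$. Two FF values thus give a lower bound about 4% below the exact answer.

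Table III shows the bounds obtained from GMp12. In the first and third rows we bound $F(2t)$ by its value at 9.053 and 15.76 GeV$^2$, since $F$ decreases with $Q^2$. In the second row we use the log-convexity of Eq. (15), with weights 0.2 and 0.8 for the points at 11.19 and 12.07 GeV$^2$. In each row $c<0.6$, as required.

**TABLE III.** Bounds on $H_v^u$, valid throughout $\mathcal M$ under the inputs of Sec. III B. Only the last two columns use Eq. (14).

| $-t$ (GeV$^2$) | $F_1^u(t)\ge$ | $F_1^u(2t)\le$ | $Y\ge$ | $\langle y\rangle_t\ge$ | $\langle x\rangle_t\le$ | $R_V\ge$ |
|---|---|---|---|---|---|---|
| 4.543 | 0.04594 | 0.01816 | 0.116 | 0.051 | 0.604 | 0.0338 |
| 5.947 | 0.03080 | 0.01084 | 0.087 | 0.038 | 0.631 | 0.0217 |
| 7.992 | 0.01866 | 0.00632 | 0.055 | 0.024 | 0.672 | 0.0123 |

The table uses the central values of $\sigma_R$. The experimental errors, including normalization, shift $Y$ by about 3% and the bound on $1-\langle x\rangle_t$ by less than 1%.

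We can now return to WACS. Keeping the slack in the $V$ term in the proof of Result 1 gives

$$T_{\rm I}\le\rho\,T_{\rm II}-(\rho-1.02\rho_V)\,\frac{\pi\alpha^2k_V^{\rm II}}{(s_{\rm II}-m^2)^2}\,V .\tag{24}$$

So Eq. (7) can be saturated only for $V=0$, that is, by a cross section due entirely to $R_A$. GMp12 forbids this. Since $H_v^u$ decreases with $Q^2$, Table III gives $V\ge0.0217^2$ at point II.

The subtracted term is then at least $5.7$, $4.6$ and $6.9$ pb/GeV$^2$ in scenarios 1, 2 and 3. Equation (8) now gives $\chi^2\ge41$ in all three, or $6.4\sigma$. This exhibits a pull between the two data sets that is independent of the profile. The backward WACS point drives $R_V$ toward zero, while the elastic data keep it finite. Dropping the elastic data lowers the floor on $\chi^2$, but only to 28.

## IV. THE GPD $E$ AND THE NUCLEON TO $\Delta$ TRANSITION

We now drop Eq. (10) as well. Let $q(x,b)$ and $e(x,b)$ be the impact-parameter transforms of $H$ and $E$. We assume only a finite mean $b$ and the positivity condition [12], applied to valence quarks as in Ref. [2]:

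$$|\eta(x,b)|\le q(x,b),\qquad\eta=-\frac1{2m}\frac{\partial e(x,b)}{\partial b}.\tag{25}$$

**Result 4.** *The FFs $F_1^q$ and $F_2^q$ determine a measure $\Lambda$ on the real line. The pairs $(H,E)$ that obey Eq. (25) and reproduce $q$, $F_1^q$ and $F_2^q$ are exactly*

$$H=\int_{-\infty}^\infty d\beta\,p(x,\beta)J_0(Q\beta),\qquad E=\frac{2m}{Q}\int_{-\infty}^\infty d\beta\,p(x,\beta)J_1(Q\beta),\tag{26}$$

*where $p$ is any positive measure with marginals $q$ and $\Lambda$. The sharp bounds on $\int_IH\,dx$ and $\int_IE\,dx$ are given by Eq. (11), with $\phi=\pm J_0(Q\beta)$ and $\phi=\pm2mJ_1(Q\beta)/Q$. If $\beta(y)$ is the nondecreasing quantile function of $\Lambda$, the moment entering Ji's sum rule has the sharp range*

$$m\int_0^nx(y)\,\beta(y)\,dy\le\int_0^1xE(x,0)\,dx\le m\int_0^nx(y)\,\beta(n-y)\,dy .\tag{27}$$

*Proof.* Introduce a signed impact parameter $\beta$ and set

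$$p(x,\beta)=\pi|\beta|\,\big[q(x,|\beta|)+{\rm sgn}(\beta)\,\eta(x,|\beta|)\big].$$

This map from $(q,\eta)$ to $p$ is invertible, and Eq. (25) is equivalent to $p\ge0$.

We have $H=2\pi\int b\,J_0(Qb)\,q(x,b)\,db$. Inserting $e(x,b)=2m\int_b^\infty\eta\,db'$ into the same transform and exchanging the integrals gives $E=(4\pi m/Q)\int b\,J_1(Qb)\,\eta\,db$. Since $J_0$ is even and $J_1$ is odd, these are Eq. (26).

At $Q=0$, Eq. (26) fixes the $x$ marginal to be $q$. After integration over $x$, the uniqueness of Hankel transforms shows that $F_1^q$ fixes the even part of the $\beta$ marginal and $F_2^q$ its odd part. Conversely, these two marginals reproduce all three inputs.

The bounds now follow from the Lemma. For Eq. (27), use $E(x,0)=m\int\beta\,p\,d\beta$, take $\phi=\pm\beta$ and $I=(x_0,1)$, and integrate over $x_0$. ∎

In particular, whenever any solution exists, so does $p=q\Lambda/n$. It gives $E=q(x)F_2^q(t)/n$. No elastic measurement can therefore force $E$ to fall faster than the PDF at large $x$.

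A large freedom remains even within Eq. (1) and at fixed $H$. Let $D=x+k(1-x)$ and $\varphi=x/D$. Then

$$\hat E(x,t)=\varphi'(x)\,E(\varphi(x),t)\tag{28}$$

has the form (1) and exactly the same Pauli FF as $E$.

In the GMp12 fit of Ref. [5], the $u$-quark profile $g$ has $(\alpha',B,A)=(0.712,0,0.381)$, while $f$ has $(0.712,0.864,0.941)$. For $k\ge1$ we have $D\ge1$ and, by convexity, $(k/D)^3\le1+(k^3-1)x$. Using also $D^{-3}\ln D\le1/(3e)$ and $x\ln(1/x)\le1/e$, we find

$$g(\varphi(x))\le0.712\,(1-x)^3\Big[\ln\frac1x+\frac{4k^3/3-1}{e}\Big]+0.381\,k^2x(1-x)^2 .\tag{29}$$

For $k=1.4$ this is Eq. (2) with $B<0.70$ and $A<0.75$. So the condition $g<f$ imposed in that fit still holds for all $x$. Since the fitted forward limit behaves as $(1-x)^{7.537}$, the ratio $\hat E/E$ tends to $1.4^{8.537}\simeq18$ as $x\to1$, with no change in $\chi^2$. The large-$x$ suppression of $E_v^u$ found in Ref. [5] is thus a consequence of the parametrization and is not required by the data.

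The same applies to the $N\to\Delta$ transition. The large-$N_c$ relations [22] used in Ref. [5] express $G_M^*$ through $F_2^p-F_2^n$, and $G_E^*$ and $G_C^*$ through $G_E^n$. They depend on $p$ only through $\Lambda$. All solutions in Eq. (26) therefore give identical $R_{EM}$, $R_{SM}$ and $G_M^*$. Such data test the large-$N_c$ relations and can sharpen the FFs, but they do not test the $x$ dependence of GPDs.

## V. SUMMARY AND CONCLUSION

In this study we replaced the parametric extraction of zero-skewness GPDs from elastic data by an exact solution. Equation (16) gives the unique decreasing profile for any admissible FF and any PDF, and Eq. (17) shows that it is extremal among all superpositions of exponentials. Equation (19) gives the optimal bounds for finite data. Under positivity alone, Eq. (26) describes every allowed pair $(H,E)$.

With the inputs of Sec. III B, the GMp12 data require $\langle x\rangle_t\le0.631$ for valence $u$ quarks and $R_V\ge0.0217$ at $-t=5.9$ GeV$^2$, whatever the profile.

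We also showed that the full JLab WACS data set is incompatible with the handbag formula (3), independently of the GPD model. The violation is $5.3\sigma$ from the WACS data alone and $6.4\sigma$ with GMp12 included. Future analyses should either remove the points at small $-u$ or add a mechanism that describes them.

We have not shown that a global fit of the remaining WACS points has a good $\chi^2$. Table III also uses only a few data points and conservative flavor limits. Evaluating Eq. (19) with the full proton and neutron data would give the tightest bounds that these measurements allow.
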